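\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Pn}{\Phi_{\mathrm{near}}}
\newcommand{\Pf}{\Phi_{\mathrm{far}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal estimates on transition layers]{Optimal mean curvature estimates on transition layers for the Allen--Cahn equation with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey, Du, Parise and Sarnataro proved that, in ambient dimension at most $10$, the boundary-orthogonal nodal set of a stable Neumann solution of the Allen--Cahn equation with bounded enhanced second fundamental form has mean curvature $O(\ve|\log\ve|^2)$. We determine the optimal rate. It is $\ve|\log\ve|$ in dimension $2$, $\ve|\log\ve|^{3/2}/\log|\log\ve|$ in dimension $3$, and $\ve|\log\ve|^{3/2}$ in dimensions $4$ to $10$. These rates are attained in a region of a Euclidean solid torus. We also find the optimal rates at a convex boundary and in the interior of a Riemannian manifold, and we remove the logarithms from the H\"older estimate.
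\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the rate at which the mean curvature of a stable Allen--Cahn transition layer decays near a Neumann boundary. Dey, Du, Parise and Sarnataro \cite{DDPS} recently extended the second order theory of Wang and Wei \cite{WW} to layers meeting the boundary of a Riemannian manifold orthogonally. Their bound for the mean curvature is $C\ve|\log\ve|^2$. They leave open whether any logarithmic loss is necessary, either at the boundary or in the interior.

We show that a loss is necessary in both cases, and we compute it. It depends on the dimension, and it is caused by concavity of the boundary and by negative Ricci curvature.

\subsection{Setup and main results}
Let $(M^{n+1},g)$ be a smooth Riemannian manifold with possibly empty boundary $S$ and inward unit normal $\nu$. We do not assume that $M$ is compact or complete, so all statements are local, as in \cite{DDPS}. We consider solutions $u:M\to(-1,1)$ of
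\begin{equation}\label{AC}
\ve^2\Delta_gu=W'(u)\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }S.
\end{equation}
The potential $W\ge0$ is smooth and even, vanishes exactly at $\pm1$, and has $W''(\pm1)=1$. Its only critical point in $(-1,1)$ is $0$, and $W''(0)<0$. A solution is \emph{stable} if $\int(\ve^2|\nabla\psi|^2+W''(u)\psi^2)\ge0$ for all $\psi\in C^1_c(M)$, including those which do not vanish on $S$. Put $\cA(u)=\nabla(\nabla u/|\nabla u|)$ and
\[
L=|\log\ve|,\qquad
\omega_n=\begin{cases}L^{1/2}&n=1,\\ L/\log L&n=2,\\ L&3\le n\le9.\end{cases}
\]

\begin{theorem}[Mean curvature and separation estimates]\label{t.main}
Let $2\le n+1\le10$, let $M'\subset M$ be compact, and fix $\theta,b\in(0,1)$ and $\Lambda,\delta>0$. There are $r_0,\ve_0,C>0$ with the following property. Let $\ve\le\ve_0$ and let $u$ be a stable solution of \eqref{AC} with
\begin{equation}\label{hyp}
|\cA(u)|\le\Lambda\quad\text{on }\{|u|\le1-b\}\cap\{\nabla u\ne0\}.
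\end{equation}
Let $p\in\{u=0\}\cap M'$ satisfy $p\in S$ or $\dist(p,S)\ge\delta$, and let $\Gamma$ be the part of $\{u=0\}$ within distance $r_0$ of $p$. Then
\begin{equation}\label{main}
\|H_\Gamma\|_{L^\infty}\le C\ve\,\omega,\qquad [H_\Gamma]_{C^\theta}\le C\ve^{1-\theta},
\end{equation}
and distinct sheets of $\Gamma$ are at distance at least $\ve(2L-\log\omega-C)$. Here
\begin{enumerate}
\item[(i)] $\omega=L^{1/2}\omega_n$ in general;
\item[(ii)] $\omega=\omega_n$ if $S$ is convex, or if $p\notin S$;
\item[(iii)] $\omega=1$ if, in addition to the assumption in \textup{(ii)}, $\Ric_g\ge0$.
\end{enumerate}
The constants do not depend on the number of sheets. For $p\in S$ they do not depend on $\delta$.
\end{theorem}

\begin{theorem}[Optimality]\label{t.ex}
Let $1\le n\le9$ and $b\in(0,1)$. In each case below there are a fixed manifold $M$, a compact set $M'\subset M$ and constants $\Lambda,C$ such that, for every small $\ve$, some stable solution of \eqref{AC} satisfies \eqref{hyp} and has a nodal set made of two sheets. At some point $p\in M'$ of one sheet, $|H(p)|\ge\ve\omega/C$ and the distance to the other sheet is at most $\ve(2L-\log\omega+C)$.
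\begin{enumerate}
\item[(a)] $M$ is relatively open in a solid torus of revolution in $\R^{n+1}$ (an annulus if $n=1$), $p\in S$, and $\omega=L^{1/2}\omega_n$.
\item[(b)] $S$ is totally geodesic, $p\in S$, and $\omega=\omega_n$.
\item[(c)] $S=\emptyset$ and $\omega=\omega_n$.
\end{enumerate}
\end{theorem}

Thus the $L^\infty$ and separation bounds in (i) and (ii) are optimal in every dimension $2\le n+1\le10$. We do not claim optimality for (iii) or for the H\"older bound.

\begin{remark}
The balls in Theorem \ref{t.main} are the boundary and interior charts in which \cite[Theorem 1.1]{DDPS} is proved; see Sections 3.1--3.2 there. They omit only points where a layer is close to $S$ and almost parallel to it. That regime is deferred in \cite{DDPS} to a sequel, and we make no claim about it.
\end{remark}

\subsection{Comparison with earlier estimates}
The following table lists the bounds for $\ve^{-1}\|H\|_{L^\infty}$.
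\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|ccc}
 & \cite{DDPS} & $n=1$ & $n=2$ & $3\le n\le9$\\ \hline
general boundary & $L^2$ & $L$ & $L^{3/2}/\log L$ & $L^{3/2}$\\
convex boundary & $L^2$ & $L^{1/2}$ & $L/\log L$ & $L$\\
totally geodesic boundary & $L$ & $L^{1/2}$ & $L/\log L$ & $L$\\
convex boundary, $\Ric_g\ge0$ & $L^2$ & $1$ & $1$ & $1$
\end{tabular}
\end{center}
The H\"older bound in \cite{DDPS} is $C\ve^{1-\theta}L^2$. The last row is the Euclidean interior rate of Wang and Wei.\footnote{We quote this rate as in \cite{DDPS}. An arXiv version of \cite{WW} states it with an extra factor $(\log L)^2$.} For the interior of a Riemannian manifold, \cite[Section 1.2]{DDPS} records the rate $o(\ve L)$, with reference to \cite{WW} and to the three-dimensional work of Chodosh and Mantoulidis \cite{CM}. Theorem \ref{t.main} quantifies this when $n\le2$. Theorem \ref{t.ex}(c) shows that $O(\ve L)$ is the best general bound when $n\ge3$.

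The Jacobi--Toda system that governs the layers was used to construct multi-layer solutions by del Pino, Kowalczyk and Wei \cite{dPKW} in planar domains, and by Liu, Pacard and Wei \cite{LPW} on surfaces. Our examples come instead from barriers, which makes their stability automatic.

\subsection{Outline of the proof}
We take from \cite{DDPS} the Toda system, its stability inequality and the preliminary separation bound; see Proposition \ref{p.input}. Let $\ve\rho$ be the distance between two adjacent sheets, and let $V=c_W\ve^{-2}e^{-\rho}$ be their interaction. In Section \ref{s.gap} we show that $\rho$ solves a Jacobi--Toda equation with the Robin condition $\partial_\nu\rho=\kappa\rho$, up to bounded errors. The comparison of the gap with a Jacobi field follows \cite{CM}. The Robin term is the obstruction identified in \cite[Remark 11.3]{DDPS}.

The following heuristic explains the rates. To leading order, $\rho$ is a Jacobi field of size $L$. Near a minimum on $S$ it therefore changes by $O(1)$ on a slab of width $L^{-1/2}$ along $S$ and of thickness $L^{-1}$. Stability bounds the integral of $V$ over this slab by its capacity, and this gives (i).

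Section \ref{s.sep} makes this rigorous by applying Jensen's inequality on the slab. The error is the Green potential of $V$, which for $n\ge3$ we control with Hardy-type test functions. Averaging combined with radial Hardy tests was used for the Toda system by Wang \cite{Wang}; see also \cite{LLW}. Radial test functions would give (i) only for $n\le5$. To reach $n\le9$ we show that $V$ concentrates at the boundary, and we use a test function modelled on the trace Hardy inequality. The same threshold is known for the Gelfand problem with boundary reaction and for its fractional form \cite{DDM,RO,HY}.

Sections \ref{s.bar} and \ref{s.reg} prove Theorem \ref{t.ex}.

\section{Basic definitions and notation}

For a hypersurface with unit normal $N$ we set $\sff(X,Y)=-\langle\nabla_XN,Y\rangle$ and $H=\operatorname{tr}\sff$. The boundary is \emph{convex} if $\sff_S\ge0$ with respect to $\nu$. We write $D$ for Euclidean derivatives and $y=(y_1,y')\in\R^n$.

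Let $\Hb$ be the increasing odd solution of $\Hb''=W'(\Hb)$ with limits $\pm1$. It satisfies
\begin{equation}\label{het}
0<\Hb'(s)\le Ce^{-|s|},\qquad|\Hb''|\le C\Hb',\qquad1-|\Hb(s)|\le Ce^{-|s|}.
\end{equation}
Put $c_W=4A_1^2/\sigma_0$, where $A_1=\lim_{s\to\infty}e^s\Hb'(s)$ and $\sigma_0=\int(\Hb')^2$. Define
\[
k(r)=\begin{cases}1&n=1,\\ \log(2+1/r)&n=2,\\ r^{2-n}&n\ge3,\end{cases}
\qquad R_0=L^{-1/2},\qquad\tau=1.001 .
\]
Then $1/k(r)\le Cr^{n-2}$ for bounded $r$, and $\omega_n$ is comparable to $R_0^{-n}/k(R_0)$. Constants never depend on $\ve$ or on the sheet, and $\ve$ is always taken sufficiently small.

\part{Derivation of the gap equation}

\section{Preliminary setup}

Let $u$ and $p$ be as in Theorem \ref{t.main}. Take Fermi coordinates $(y,z)\in\R^n\times\R$ at $p$ if $p\in S$, with $S=\{y_1=0\}$, and normal coordinates otherwise. Choose $\partial_z$ normal to the nodal set at $p$, and dilate by a large fixed factor. This changes $L$ by a bounded amount. We write $B_r(y)$ for a Euclidean ball in $\R^n$, intersected with $\{y_1\ge0\}$ in a boundary chart, and $B_r=B_r(0)$.

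By \cite[Section 3]{DDPS}, the nodal set near $p$ consists of ordered graphs $\Sigma_\alpha=\{z=f_\alpha(y)\}$ over $B_{20}$. The dilation makes the ambient and induced metrics as close to Euclidean as we wish, and all curvatures as small as we wish. Let $N_\alpha$ be the upward normal and $H_\alpha$ the mean curvature. Let $d_\beta$ be the distance to $\Sigma_\beta$, after the metric and the sheet are extended across $S$ with uniform $C^2$ bounds. Regard
\[
V_\alpha^\pm=c_W\,\ve^{-2}e^{-d_{\alpha\pm1}/\ve}\big|_{\Sigma_\alpha}
\]
as functions of $y$, equal to zero if the neighbour is absent.

\begin{proposition}[\cite{DDPS}]\label{p.input}
The following hold over $B_{20}$, for every $\theta\in(0,1)$.
\begin{enumerate}
\item[(a)] $\|f_\alpha\|_{C^{2,\theta}}\le C$, and $\partial_1f_\alpha=0$ on $\{y_1=0\}$.
\item[(b)] $V_\alpha^\pm\le CL^2$.
\item[(c)] $H_\alpha=\frac\ve2(V_\alpha^--V_\alpha^+)+E_\alpha$, with $|E_\alpha|\le C\ve$ and $[E_\alpha]_{C^\theta}\le C\ve^{1-\theta}$.
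\item[(d)] For each $\tau'>1$ and all Lipschitz $\eta_\alpha,\eta_{\alpha+1}$ supported over $B_{10}$,
\[
\frac12\int_{\Sigma_{\alpha+1}}V^-_{\alpha+1}(\eta_{\alpha+1}+\eta_\alpha\circ\Pi_\alpha)^2
\le\sum_{\beta=\alpha,\alpha+1}\int_{\Sigma_\beta}\bigl(\tau'|\nabla\eta_\beta|^2+C_{\tau'}\eta_\beta^2\bigr).
\]
Here $\Pi_\alpha$ is a projection onto $\Sigma_\alpha$ which moves a point by at most $Cd_\alpha$.
\end{enumerate}
The constants depend on the metric only through bounds for its derivatives in the chart.
\end{proposition}

These are Theorem 3.3 and Propositions 11.1, 11.4 and 9.1 of \cite{DDPS}, written at the original scale, with (b) inserted into the error terms of (d). In an interior chart the boundary terms are absent. The statements are then those of the interior theory \cite{WW,CM}, which we use as in \cite[Section 3.2]{DDPS}.

From now on, $V_\beta=V_\beta^+$.

\begin{lemma}\label{l.close}
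For each $\beta$, either $V_\beta,V^-_{\beta+1}\le1$ on $B_{10}$, or
\begin{equation}\label{close}
\|f_{\beta+1}-f_\beta\|_{C^1(B_{10})}\le C\ve L^2.
\end{equation}
In the second case $|V_\beta-V^-_{\beta+1}|\le C\ve L^6$ and $|DV_\beta|+|DV^-_{\beta+1}|\le CL^4$ on $B_{10}$.
\end{lemma}

\begin{proof}
Let $\psi=(f_{\beta+1}-f_\beta)/\ve>0$. If the first alternative fails, then $\inf_{B_{10}}\psi\le CL$. Subtracting the two mean curvature equations gives
\[
a^{ij}\psi_{ij}+b^i\psi_i+c\psi=O(L^2),\qquad \partial_1\psi=0\ \text{ on }\{y_1=0\}.
\]
Here $b^i$ and $c$ are bounded, and $(a^{ij})$ is a positive Lipschitz multiple of the inverse induced metric of $\Sigma_\beta$. In particular $a^{1j}=0$ on $\{y_1=0\}$ for $j\ge2$, so even reflection preserves the Lipschitz bound. The Harnack inequality and $W^{2,p}$ estimates \cite[Theorems 8.17, 8.18, 9.11]{GT} give \eqref{close}.

The signed distance to a sheet has bounded Hessian. Hence, on $\Sigma_\beta$,
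\begin{equation}\label{taylor}
d_{\beta+1}=\langle N_{\beta+1},\partial_z\rangle(f_{\beta+1}-f_\beta)+O(\ve^2L^4),\qquad|\nabla d_{\beta+1}+N_\beta|\le C\ve L^2 .
\end{equation}
The symmetric statements hold for $d_\beta$ on $\Sigma_{\beta+1}$. The remaining claims follow from these and Proposition \ref{p.input}(b).
\end{proof}

\begin{lemma}\label{l.stab}
For $y\in B_8$ and $r\le1$,
\begin{equation}\label{morrey}
\int_{B_r(y)}V_\beta\le\frac C{k(r)}.
\end{equation}
For Lipschitz $\eta$ supported in $B_{10}$, with integrals taken against Lebesgue measure,
\begin{equation}\label{stab}
\int V_\beta\eta^2\le\tau\int|D\eta|^2+C\int\eta^2+\ve^{1/2}\|\eta\|^2_{C^{0,1}}.
\end{equation}
\end{lemma}

\begin{proof}
Both are trivial if $V_\beta\le1$, so assume \eqref{close}. For \eqref{morrey}, use Proposition \ref{p.input}(d) with $\eta_\beta=0$ and with $\eta_{\beta+1}=1$ on $B_r(y)$. Take a linear cutoff supported in $B_{2r}(y)$ if $n\ge3$, a logarithmic cutoff in $B_2(y)$ if $n=2$, and a linear cutoff in $B_2(y)$ if $n=1$.

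For \eqref{stab}, put the same function $\eta(y)$ on both sheets. Then $\eta_\beta\circ\Pi_\beta=\eta+O(\ve L^2\|\eta\|_{C^{0,1}})$. Take $\tau'$ close to $1$, and recall that the induced metrics are close to Euclidean.
\end{proof}

Every test function used in \eqref{stab} below has $\|\eta\|_{C^{0,1}}\le L^C$. The last term is then $o(1)$.

\section{The Jacobi--Toda equation for the gap}\label{s.gap}

Suppose that \eqref{close} holds for $\beta=\alpha$. Extend $g$ smoothly across $S$, and extend $f_{\alpha+1}$ evenly in $y_1$. The extended sheet $\Sigma'$ is bounded in $C^{2,3/4}$. So is the signed distance $t$ to $\Sigma'$, taken positive below it. Put
\[
\rho=\ve^{-1}t|_{\Sigma_\alpha},\qquad V=c_W\ve^{-2}e^{-\rho},\qquad Y=\tfrac12(V_{\alpha-1}+V_{\alpha+1}).
\]
By \eqref{taylor}, this change of extension alters $V_\alpha$ by $O(\ve L^6)$. This does not affect Lemmas \ref{l.close} and \ref{l.stab}, so we identify $V$ with $V_\alpha$.

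Let $\gamma$ be the induced metric of $\Sigma_\alpha$. Evaluating at $(y,f_{\alpha+1}(y))$, define
\[
q=|\sff_{\Sigma_{\alpha+1}}|^2+\Ric_g(N_{\alpha+1},N_{\alpha+1}),\qquad\kappa=-\sff_S(N_{\alpha+1},N_{\alpha+1}).
\]
Then $\gamma$ and $\kappa$ are bounded in $C^{1,3/4}$, and $q$ is bounded in $C^{3/4}$.

\begin{proposition}\label{p.gap}
On $B_9$,
\begin{equation}\label{gap}
\Delta_\gamma\rho+q\rho=V-Y+O(1),\qquad \partial_1\rho=\kappa\rho+O(1)\ \text{ on }\{y_1=0\}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x=(y,f_\alpha(y))$ and write $N=N_\alpha$. We have $\Delta_\gamma t=\Delta_gt-\nabla^2t(N,N)+H_\alpha\langle N,\nabla t\rangle$. Since $\nabla^2t(\nabla t,\cdot)=0$, \eqref{taylor} gives
\[
\Delta_\gamma t=\Delta_gt-H_\alpha+O(\ve^2L^4).
\]
Let $\bar x\in\Sigma'$ be the point nearest to $x$. Along the geodesic from $\bar x$ to $x$, the derivative of $\Delta_gt$ is $-|\nabla^2t|^2-\Ric_g(\nabla t,\nabla t)$, by the Riccati equation. Therefore
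\[
\Delta_gt(x)=H_{\Sigma'}(\bar x)-q(y)t+O(t^{7/4}),\qquad t\le C\ve L^2 .
\]

The point $\bar x$ may lie outside $M$. However, $\Sigma'$ is orthogonal to $S$, so the $y_1$-component of its normal at $\bar x$ is $O(|y_1(\bar x)|)$. Thus $0\le y_1(x)=y_1(\bar x)(1+O(t))+O(t^2)$, and $\bar x$ is within $Ct^2$ of $\Sigma_{\alpha+1}$. It follows that
\[
H_{\Sigma'}(\bar x)=H_{\alpha+1}(\tilde y)+O(t^{3/2})\quad\text{for some $\tilde y\in B_{10}$ with }|\tilde y-y|\le C\ve L^2 .
\]
In both alternatives of Lemma \ref{l.close} we have $V^\pm_{\alpha+1}(\tilde y)=V^\pm_{\alpha+1}(y)+O(1)$ and $V^-_{\beta+1}=V_\beta+O(1)$. Proposition \ref{p.input}(c) gives $H_{\alpha+1}(\tilde y)-H_\alpha(y)=\ve(V-Y)+O(\ve)$. This proves the equation.

The function $J=\langle\nabla t,\nu\rangle$ on $S$ is bounded in $C^{1,3/4}$ and vanishes on $\Sigma'\cap S$. There $\nabla t$ is tangent to $S$, and
\[
dJ(\nabla t)=\nabla^2t(\nabla t,\nu)+\langle\nabla t,\nabla_{\nabla t}\nu\rangle=\kappa .
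\]
So $dJ=\kappa\,dt$ on $TS$ at these points. Taylor's formula along vertical segments gives $J=\kappa t+O(t^{7/4})$ on $\Sigma_\alpha\cap S$. This is the boundary condition.
\end{proof}

\part{Stability implies the optimal estimates}

\section{A separation estimate from Jensen's inequality}\label{s.sep}

\begin{proposition}\label{p.sep}
For every sheet meeting $B_1\times(-2,2)$ we have $V_\beta\le CL^{1/2}\omega_n$ on $B_1$. If $S$ is convex or the chart is interior, then $V_\beta\le C\omega_n$ on $B_1$.
\end{proposition}

The proof occupies this section.

\subsection{Decomposition of the gap}
Start from an index and a point of $B_1$ at which the interaction exceeds $1$. Suppose that the same or an adjacent index gives more than twice the current value at a point within distance $L^{-1/4}$. Then move to that index and point, and repeat. By Proposition \ref{p.input}(b) this stops after $O(\log L)$ steps, and by Lemma \ref{l.close} the total displacement is $o(1)$. It therefore suffices to bound $A=V_\alpha(y_0)>1$, where $y_0\in B_2$ and, in the notation of Section \ref{s.gap},
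\begin{equation}\label{doubling}
V,\,Y\le2A\quad\text{on }B_{L^{-1/4}}(y_0).
\end{equation}

Let $G\ge0$ be the Green kernel, with respect to Lebesgue measure, of $-\Delta_\gamma-q$ on $B_8$. The boundary conditions are $\partial_1v=\kappa v$ on $\{y_1=0\}$ and $v=0$ on $\{|y|=8\}$. By Appendix \ref{a.green}, for $y\in B_4$,
\begin{equation}\label{G1}
G(y,\zeta)\le Ck(|y-\zeta|),\qquad|D_yG(y,\zeta)|\le C|y-\zeta|^{1-n}.
\end{equation}
If $n\ge3$, then also
\begin{equation}\label{G2}
G(y,\zeta)\le\tau G_0(y,\zeta)+C|y-\zeta|^{5/2-n},\qquad G_0=c_n\bigl(|y-\zeta|^{2-n}+|y-\zeta^*|^{2-n}\bigr).
\end{equation}
Here $c_n^{-1}=(n-2)|\mathbb S^{n-1}|$ and $\zeta^*=(-\zeta_1,\zeta')$. The reflected term is omitted in an interior chart.

Write $\Phi F(y)=\int_{B_8}G(y,\zeta)F(\zeta)\,d\zeta$. Given $y_*\in B_3$ and $R\le\frac12$, let $\Pn F$ be the contribution of $\zeta\in B_{4R}(y_*)$, and let $\Pf F$ be the rest.

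\begin{lemma}\label{l.pot}
Let $F=V$ or $F=Y$. Then $\Phi F\le C\log L$ on $B_4$, and the following hold on $B_{2R}(y_*)$.
\begin{enumerate}
\item[(a)] The oscillation of $\Pf F$ is at most $C$.
\item[(b)] If $n\le2$ and $R\le R_0$, then $\Pn F\le C$.
\item[(c)] If $n\ge3$ and $F\le2A$ on $B_{4R}(y_*)$, then $\Pn F\le C\log(2+R\sqrt A)$.
\item[(d)] The mean of $\Pn F$ over any cylinder $I\times\{|y'-y_*'|<R\}\subset B_{2R}(y_*)$ is at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{morrey} and \eqref{G1}. In (a), the dyadic annulus of radius $2^iR$ about $y_*$ contributes at most $CR(2^iR)^{1-n}(2^iR)^{n-2}=C2^{-i}$.

Let $n\le2$. Since $F\le CL^2$, the set $|\zeta-y|<L^{-2}$ contributes $o(1)$ to $\Phi F(y)$. Outside it, $G\le Ck(L^{-2})\le Ck(R_0)$. This gives (b) and the bound for $\Phi F$.

Let $n\ge3$. Each dyadic annulus about $y$ contributes $O(1)$, and so does any ball $B_r(y)$ on which $F\le Cr^{-2}$. Taking $r=A^{-1/2}$ gives (c), and taking $r=1/L$ gives the bound for $\Phi F$.

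For (d), the mean of $k(|y'-\zeta'|)$ over an $(n-1)$-dimensional ball of radius $R$ is at most $Ck(R)$, uniformly in $\zeta'$. Also $\int_{B_{4R}(y_*)}F\le C/k(R)$.
\end{proof}

The bounded errors in \eqref{gap}, including the boundary error, have bounded potentials by \eqref{G1}. Hence $\rho=P-\Phi V+\Phi Y+O(1)$ on $B_4$, where $\Delta_\gamma P+qP=0$, and $\partial_1P=\kappa P$ on $\{y_1=0\}$. Equivalently,
\begin{equation}\label{rep}
\log V=2L-P+\Phi V-\Phi Y+O(1).
\end{equation}
Since $V\le CL^2$ and $V(y_0)>1$, we obtain $P\ge2L-C\log L>0$ and $P(y_0)\le CL$. The Harnack inequality and Schauder estimates give
\begin{equation}\label{P}
\|P\|_{C^2(B_3)}\le CL .
\end{equation}

\subsection{Averaging over a slab}
If the chart is a boundary chart and $y_{0,1}<R_0$, put
\[
\sigma=\max\{\partial_1P(y_0),R_0^{-1}\},\qquad I=(y_{0,1},\,y_{0,1}+\sigma^{-1}).
\]
Otherwise put $\sigma=R_0^{-1}$ and $I=(y_{0,1}-R_0,\,y_{0,1}+R_0)$. By \eqref{P}, $\sigma\le CL$. If $S$ is convex, then $\partial_1P=\kappa P\le0$ on $\{y_1=0\}$, and \eqref{P} gives $\sigma\le CL^{1/2}$. Proposition \ref{p.sep} therefore follows from
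\begin{equation}\label{goal}
A\le\frac{C\sigma}{R_0^{n-1}k(R_0)} .
\end{equation}

\begin{lemma}\label{l.jensen}
For $\sigma^{-1}\le R\le R_0$,
\begin{equation}\label{key}
A\le\frac{C\sigma}{R^{n-1}k(R)}\exp\Bigl(\int_{B_{4R}(y_0)}G(y_0,\zeta)V(\zeta)\,d\zeta\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean over $I\times\{|y'-y_0'|<R\}$, and split the potentials with $y_*=y_0$. The tangential linear part of $P$ at $y_0$ has mean zero. Its normal linear part has mean at most $\frac12$, by the choice of $I$. Since $LR^2\le1$, \eqref{P} gives $\langle P\rangle\le P(y_0)+C$. By Lemma \ref{l.pot}(a) and (d),
\[
\langle\Phi V\rangle\ge\Pf V(y_0)-C,\qquad\langle\Phi Y\rangle\le\Pf Y(y_0)+C\le\Phi Y(y_0)+C .
\]
Thus \eqref{rep} gives $\langle\log V\rangle\ge\log A-\Pn V(y_0)-C$. On the other hand, Jensen's inequality and \eqref{morrey} give $e^{\langle\log V\rangle}\le\langle V\rangle\le C\sigma R^{1-n}/k(R)$.
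\end{proof}

For $n\le2$, Lemma \ref{l.pot}(b) and \eqref{key} with $R=R_0$ prove \eqref{goal}.

\subsection{Hardy test functions}
Let $3\le n\le9$, and write $G_0=G_0(y_0,\cdot)$. By \eqref{morrey}, the error term in \eqref{G2} has bounded integral against $V$. So \eqref{key} becomes
\begin{equation}\label{key2}
\frac{AR}\sigma\le C\exp\Bigl(\tau\int_{B_{4R}(y_0)}G_0V\Bigr).
\end{equation}

\begin{lemma}\label{l.first}
We have $A\le C\sigma^2$.
\end{lemma}

\begin{proof}
Take $R=1/\sigma$ and assume $AR^2\ge1$. Put $t_0=c_n(4R)^{2-n}$, $t_1=c_nA^{(n-2)/2}$ and
\[
\eta=\bigl(\min\{G_0,t_1\}^{1/2}-t_0^{1/2}\bigr)_+ .
\]
This function is supported in $B_{CR}(y_0)$. The flux of $G_0$ through each regular level set is $1$, so the coarea formula gives
\[
\int|D\eta|^2=\frac14\log\frac{t_1}{t_0}=\frac{n-2}8\log(AR^2)+O(1).
\]
The set $\{G_0>t_1\}$ lies in $B_{C/\sqrt A}(y_0)$, so it contributes $O(1)$ to $\int_{B_{4R}(y_0)}G_0V$, by \eqref{doubling}. On the rest of $B_{4R}(y_0)$ we have $G_0\le\eta^2+2(t_0G_0)^{1/2}$. The last term has bounded integral against $V$, by \eqref{morrey} on dyadic annuli. Now \eqref{stab} and \eqref{key2} give
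\[
AR^2\le C(AR^2)^{\tau^2(n-2)/8}.
\]
The exponent is less than $1$, because $n\le9$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $3\le n\le9$]
If $\sigma=R_0^{-1}$, Lemma \ref{l.first} is the claim. Otherwise $y_{0,1}<R_0$ and $\sigma=\partial_1P(y_0)$.

We first show that $V$ concentrates at the boundary. Let $y\in B_{4R_0}(y_0)$ and $\bar y=(0,y')$. By \eqref{P}, $P(y)-P(\bar y)=\sigma y_1+O(1)$. Compare \eqref{rep} at $y$ and at $\bar y$, using Lemma \ref{l.pot}(a) and (c) with $y_*=\bar y$ and $R=y_1$. Together with \eqref{doubling} and Lemma \ref{l.first}, this gives
\begin{equation}\label{decay}
V(y)\le CA\,(2+y_1\sqrt A)^Ce^{-\sigma y_1}\le CAe^{-\sigma y_1/2}.
\end{equation}
Taking $y=y_0$ shows that $y_{0,1}\le C/\sigma\le C\sigma/A$.

Move the origin to $(0,y_0')$ and put $r_*=K\sigma/A$. If the constant $K$ is large, then $G_0(\zeta)\le2\tau c_n|\zeta|^{2-n}$ for $|\zeta|\ge r_*$. If $r_*\ge R_0$, then \eqref{goal} holds, so assume $r_*<R_0$. Fix $\vartheta>0$ with $e^{(n-2)\vartheta}\le\tau$. We split $\int_{B_{4R_0}(y_0)}G_0V$ into three parts.

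On $\{|\zeta|\le r_*\}$ we use $G_0\le2c_n|\zeta'|^{2-n}$ and \eqref{decay}. The contribution is at most $CAr_*/\sigma\le C$.

On $\{|\zeta|>r_*,\ \zeta_1>\vartheta|\zeta|\}$ the contribution is at most $CA\int_0^\infty se^{-\vartheta\sigma s/2}\,ds\le CA/\sigma^2\le C$.

On the remaining set, $G_0\le2\tau^2c_n\eta_0^2$, where
\begin{equation}\label{eta0}
\eta_0(\zeta)=|\zeta|^{-\frac{n-2}2}\exp\Bigl(-\frac{n-2}2\,\frac{\zeta_1}{|\zeta|}\Bigr).
\end{equation}
Apply \eqref{stab} to $\chi(|\zeta|)\eta_0$, where $\chi=1$ on $[r_*,5R_0]$ and $\chi$ falls linearly to zero at $r_*/2$ and at $10R_0$. By scaling, the two cutoff regions have bounded energy. By Lemma \ref{l.const}, this part contributes at most $0.99\,\tau^3\log(R_0/r_*)+C$.

Now \eqref{key2} with $R=R_0$ reads $R_0/r_*\le C(R_0/r_*)^{0.99\tau^4}$. Since $0.99\,\tau^4<1$, the ratio $R_0/r_*$ is bounded. This is \eqref{goal}, and Proposition \ref{p.sep} is proved.
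\end{proof}

\section{Final estimates}

\begin{proof}[Proof of Theorem \ref{t.main}]
Choose $r_0$ so that $\Gamma$ lies in $B_1\times(-1,1)$. We have $V_\alpha^-\le V_{\alpha-1}+1$ by Lemma \ref{l.close}. Hence a bound $V_\beta\le C\omega$ gives the separation estimate and, by Proposition \ref{p.input}(c), the first bound in \eqref{main}. Proposition \ref{p.sep} thus settles (i) and (ii).

For the H\"older bound, Lemma \ref{l.close} shows that either $|DV_\alpha^\pm|\le CL^4$, or $V_\alpha^\pm\le1$ and therefore $|DV_\alpha^\pm|\le C/\ve$. In both cases $[V^\pm_\alpha]_{C^\theta}\le C\ve^{-\theta}$. Now use Proposition \ref{p.input}(c).

In case (iii) we have $q\ge0$ and $\kappa\le0$, and we may assume \eqref{close}. By \eqref{gap}, $v=\log V$ satisfies
\[
-\Delta_\gamma v\le V+C,\qquad-\partial_1v\le C\ \text{ on }\{y_1=0\}.
\]
We use Farina's argument \cite{Farina}, as in \cite{WW,DDPS}. Let $s=9/5$, let $\chi$ be a cutoff supported in $B_8$, and put $\eta=V^s\chi$. Multiply the inequality by $\eta^2$ and integrate with respect to $\gamma$. Young's inequality and the trace inequality give, for any $\delta'>0$,
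\[
\Bigl(\frac2s-\delta'\Bigr)\int|\nabla\eta|^2\le\int V\eta^2+C_{\delta'}\int V^{2s}(\chi^2+|\nabla\chi|^2).
\]
Since $2/s>\tau$ and $\gamma$ is nearly Euclidean, \eqref{stab} yields
\[
\int V^{2s+1}\chi^2\le C\int V^{2s}(\chi^2+|\nabla\chi|^2)+C .
\]
Replace $\chi$ by $\chi^{2s+1}$ and use H\"older's inequality. This bounds $V$ in $L^{23/5}(B_4)$, and $23/5>n/2$. The local maximum principle \cite[Theorem 8.17]{GT}, applied to the even reflection of $v+Cy_1$ (or to $v$ in an interior chart), gives $V\le C$ on $B_1$.
\end{proof}

\part{Optimality of the estimates}

\section{Stable solutions with two nearby layers}\label{s.bar}

We use metrics $g=dy^2+w(y)^2dz^2$ on $\overline\Omega\times\R$, with $\Omega\subset\R^n$ and $0\in\partial\Omega$:
\begin{enumerate}
\item[(a)] $\Omega=\{|y-e_1|<1\}$, \ $w=1+y_1$, \ $\omega=L^{1/2}\omega_n$;
\item[(b)] $\Omega=\{y_1>0\}$, \ $w=1+|y|^2$, \ $\omega=\omega_n$.
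\end{enumerate}
In (a), $(w,z)$ are polar coordinates in a plane, so this is locally a Euclidean solid torus. In (b) the boundary is totally geodesic. Case (c) of Theorem \ref{t.ex} follows from (b) by even reflection in $y_1$. Stability is preserved, because the second variation is the sum of those on the two halves.

Let $d(y)=\dist(y,\partial\Omega)$. For small constants $r,c_0>0$ to be chosen, define
\[
z_0=\ve\bigl(L-\tfrac12\log(c_0\omega)\bigr),\qquad V_0=\ve^{-2}e^{-2wz_0/\ve},\qquad m=1+V_0+\ve^{-1}e^{-d/(4\ve)}.
\]
Then $V_0\le c_0\omega e^{-L(w-1)}$. On $\overline\Omega\cap\{|y|\le\frac12\}$ we have
\begin{equation}\label{m}
m\le C/\ve,\qquad\ve^2|\Delta_gm|\le m/8,\qquad\ve^2\partial_\nu m\le-1/8\ \text{ on }\partial\Omega .
\end{equation}

\begin{lemma}\label{l.F}
Given $C_1,K_1\ge1$, we can fix $r$ and $c_0$ so that, for small $\ve$, there is a smooth function $F$ on $\overline\Omega\cap\{|y|\le r\}$ with
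\[
0\le F\le1,\qquad-\Delta F\ge C_1|DF|^2+K_1m,\qquad\partial_\nu F=0\ \text{ on }\partial\Omega.
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{V0}
\sup_y\int_\Omega k(|y-\zeta|)V_0(\zeta)\,d\zeta\le Cc_0 .
\end{equation}
In case (b), $\int k(|y-\zeta|)e^{-L|\zeta|^2}d\zeta\le CR_0^nk(R_0)\le C/\omega_n$. In case (a), $2(w-1)\ge|\zeta|^2+d(\zeta)$. The integral of $k(|y-\zeta|)e^{-L|\zeta|^2/2}$ over a level set of $d$ is at most $CR_0^{n-1}k(R_0)$. Integrating against $e^{-Ld/2}$ gives a further factor $2/L$, so the total is at most $C/\omega$. This proves \eqref{V0}.

Put $\phi_1=4\int_{d(y)}^r(1-e^{-s/(4\ve)})\,ds$. On $\{|y|\le r\}$ we have $0\le\phi_1\le4r$, $\partial_\nu\phi_1=0$, and $-\Delta\phi_1\ge\ve^{-1}e^{-d/(4\ve)}-C_0$ with $C_0=C_0(n)$. Let $\phi_2$ be the bounded Neumann solution of
\[
(1-\Delta)\phi_2=\chi\,(C_0+2+V_0)\quad\text{in }\Omega,
\]
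where the cutoff $\chi$ equals $1$ on $\{|y|\le r\}$ and is supported in $\{|y|\le2r\}$. The Neumann kernel of $1-\Delta$ is positive and at most $Ck$. So \eqref{V0} gives $0\le\phi_2\le C(r+c_0)$.

For small $r$ and $c_0$, the function $\phi=2K_1(\phi_1+\phi_2)$ satisfies $0\le C_1\phi\le1$ and $-\Delta\phi\ge2K_1m$. Take $F=C_1^{-1}\log(1+C_1\phi)$, for which $\Delta F=\Delta\phi/(1+C_1\phi)-C_1|DF|^2$.
\end{proof}

Let $Q_a=\{y\in\overline\Omega,\ |y|<ar,\ |z|<ar\}$ and $S=Q_1\cap(\partial\Omega\times\R)$. Put
\begin{gather*}
s_1=w(y)(z-z_0)/\ve,\qquad s_2=w(y)(-z-z_0)/\ve,\\
U^\pm=\Hb(s_1\pm F)+\Hb(s_2\pm F)+1\pm K\ve^2m .
\end{gather*}
A shifted heteroclinic plus a small positive term is the classical form of an Allen--Cahn barrier. The last summand of $m$ serves to correct the Neumann condition.

\begin{lemma}\label{l.bar}
For suitable constants $K,C_1,K_1$, and $F$ as in Lemma \ref{l.F},
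\[
\pm\bigl(\ve^2\Delta_gU^\pm-W'(U^\pm)\bigr)<0\ \text{ in }Q_1,\qquad\pm\partial_\nu U^\pm<0\ \text{ on }S.
\]
\end{lemma}

\begin{proof}
The constants $C_1,C_2$ below do not depend on $r$, $c_0$, $K$ or $F$, as long as $0\le F\le1$ and $\ve$ is small. Write $s=s_i\pm F$, $\Hb_i=\Hb(s)$ and $\Hb_i'=\Hb'(s)$. Since $D_ys_i=s_iD\log w$ and $|\partial_zs_i|=w/\ve$,
\[
|\nabla s|^2=\ve^{-2}+O(1+s^2+|DF|^2),\qquad\Delta_gs=\pm\Delta F+O(1+|s|+|DF|).
\]
By \eqref{het},
\[
\ve^2\Delta_g\Hb_i-W'(\Hb_i)=\ve^2\Hb_i'\bigl(\pm\Delta F+O(|DF|^2)\bigr)+O(\ve^2).
\]
Since $W'(-1)=0$,
\[
|W'(\Hb_1+\Hb_2+1)-W'(\Hb_1)-W'(\Hb_2)|\le C(1+\Hb_1)(1+\Hb_2)\le C\ve^2V_0 .
\]
Because $s_1+s_2+2<0$, the number $\Hb_1+\Hb_2+1$ is close to $\pm1$ whenever $\Hb_1'+\Hb_2'$ is small. Also $K\ve^2m=o(1)$. Hence $W''\ge\frac12-C_2(\Hb_1'+\Hb_2')$ between $\Hb_1+\Hb_2+1$ and $U^\pm$. With \eqref{m}, these facts give
\[
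\pm\ve^{-2}\bigl(\ve^2\Delta_gU^\pm-W'(U^\pm)\bigr)
\le(\Hb_1'+\Hb_2')\bigl(\Delta F+C_1|DF|^2+C_2Km\bigr)+\Bigl(C_1-\frac{3K}8\Bigr)m .
\]
On $S$, the products $\Hb_i'\,\partial_\nu s_i$ are bounded, so $\pm\partial_\nu U^\pm\le C_1-K/8$. Take $K=16C_1$ and $K_1=C_2K$.
\end{proof}

Let $U^0=\Hb(s_1)+\Hb(s_2)+1$. Then $|U^0|<1$ and $U^-<U^0<U^+$. Minimise the Allen--Cahn energy on $Q_1$ among functions that lie between $U^-$ and $U^+$ and equal $U^0$ where $|y|=r$ or $|z|=r$. By truncation there is a minimiser $u$ with $|u|\le1$.

The usual sub- and supersolution argument \cite[Chapter I, Theorem 2.4]{Struwe} shows that $u$ solves \eqref{AC}. The boundary terms in that argument have the right sign by Lemma \ref{l.bar}. The maximum principle gives $|u|<1$. The strict inequalities in Lemma \ref{l.bar} give $U^-<u<U^+$ on $Q_1$, including $S$. All small compactly supported variations are therefore admissible, and $u$ is stable.

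Since $e^{-z_0/\ve}\le\ve L$, we also have
\begin{equation}\label{trap}
\Hb(s_1-1)-C\ve L\le u\le\Hb(s_1+1)+C\ve L\quad\text{on }Q_1\cap\{z\ge0\},
\end{equation}
and the same with $s_2$ on $\{z\le0\}$.

\section{The curvature bound for the examples}\label{s.reg}

It remains to verify \eqref{hyp}. We use a blow-up argument of the kind found in \cite{CM,WW}.

\begin{proposition}\label{p.reg}
In $Q_{3/4}$ the nodal set of $u$ consists of two graphs $z=\pm z_0+O(\ve)$. For each $b\in(0,1)$ we have $|\cA(u)|\le C$ on $Q_{1/2}\cap\{|u|\le1-b\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scale $\ve$.} Dilate by $1/\ve$ about any sequence of points of $\overline{Q_{3/4}}\cap\{|u|\le1-b\}$. After even reflection if necessary, a subsequential limit is an entire solution. By \eqref{trap} it lies between two translates of $\Hb(\pm z)$, so it is itself such a translate \cite{BHM}. Hence $\ve|\partial_zu|\ge1/C$ and $\ve|\cA(u)|\to0$ uniformly on this set. The nodal set consists of the two stated graphs, and their slopes tend to zero.

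\emph{Step 2: the curvature scale.} Suppose that the bound fails along a sequence $\ve\to0$. Maximise $\dist(\cdot,Q_1\setminus Q_{3/4})\,|\cA(u)|$ over $\{|u|\le1-b\}$. We obtain points $x_\ve$, say in $\{z>0\}$, with $\lambda=|\cA(u)|(x_\ve)\to\infty$. After dilation by $\lambda$, hypothesis \eqref{hyp} holds with $\Lambda=2$ on balls about $x_\ve$ whose radii tend to infinity. The new parameter is $\mu=\lambda\ve$. By Step 1 we have $\mu\to0$, and clearly $\ve=o(\mu)$.

The dilated metrics converge to the flat one. By Proposition \ref{p.input}(a), the upper sheet is bounded in $C^{2,1/2}$ near $x_\ve$. It lies within $O(\mu)$ of the totally geodesic slice $\{z=z_0\}$. By interpolation, its second fundamental form tends to zero on the unit ball about $x_\ve$.

\emph{Step 3: linearisation.} Now use the metric $\ve^{-2}g$, in which $|\cA(u)|(x_\ve)=\mu$. Let $t$ be the signed distance to the upper sheet, extended as in Section \ref{s.gap} and taken positive above. We work within distance $|\log\mu|^2$ of $x_\ve$, in $\{z\ge0\}$, and we take H\"older norms on unit balls.

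By Step 2, $\nabla^2t=o(\mu)$ in $C^{1/2}$. On $S$, the function $\partial_\nu t$ vanishes where $t=0$. Its gradient is $o(\mu)$ in $C^{1/2}$, because $\sff_S=O(\ve)$. So $\varphi=u-\Hb(t)$ vanishes on $\{t=0\}$ and satisfies
\begin{equation}\label{lin}
\begin{aligned}
\Delta\varphi-c\varphi&=-\Hb'(t)\Delta t=o(\mu)&&\text{in }C^{1/2},\\
\partial_\nu\varphi&=-\Hb'(t)\partial_\nu t=o(\mu)&&\text{in }C^{1,1/2}.
\end{aligned}
\end{equation}
Here $c$ is bounded in $C^1$. By Step 1 and \eqref{trap}, $\varphi\to0$ uniformly, so $c=W''(\Hb(t))+o(1)$.

Let $E=o(\mu)$ bound both right-hand sides. There is $\ell\ge1$ such that, for small $\ve$ and every ball of radius $\ell$ in our region, with centre $x$,
\begin{equation}\label{contr}
|\varphi(x)|\le\tfrac12\sup_{\dist(\cdot,x)\le\ell}|\varphi|+\ell E .
\end{equation}
Otherwise, let $\ell\to\infty$, divide by $\varphi(x)$, pass to the limit, and reflect if necessary. We obtain a nonzero bounded entire function which either solves $\Delta\varphi=\varphi$, or solves $\Delta\varphi=W''(\Hb(z))\varphi$ and vanishes on $\{z=0\}$. The first is impossible by the maximum principle. The second is impossible because bounded solutions are multiples of $\Hb'(z)$; see \cite[Lemma F.1]{DDPS}.

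Put $a=\ell^{-1}\log\frac32$ and $T=(1-\frac a2)|\log\mu|$. Since $|\log\mu|\le L$, the set
\[
\mathcal R=\{\dist(\cdot,x_\ve)\le|\log\mu|^2,\ |t|\le T\}
\]
lies in $\{z>0\}$. Let $X$ be the maximum of $e^{-a\dist(\cdot,x_\ve)}|\varphi|$ on $\mathcal R$. There are three cases.
\begin{itemize}
\item The maximum is attained where $|t|\ge T-\ell$. There \eqref{trap} gives $|\varphi|\le Ce^{-T}$, so $X\le Ce^{-(1+a)T}=o(\mu)$.
\item It is attained where $\dist(\cdot,x_\ve)\ge|\log\mu|^2-\ell$. Then the weight alone gives $X=o(\mu)$.
\item It is attained elsewhere. Then \eqref{contr} gives $X\le\frac34X+\ell E$, so again $X=o(\mu)$.
\end{itemize}

Schauder estimates for \eqref{lin} now give $\varphi=o(\mu)$ in $C^2$ near $x_\ve$. There $\Hb'(t)\ge1/C$ and $\nabla u=\Hb'(t)\nabla t+\nabla\varphi$. So $\cA(u)(x_\ve)=\nabla^2t(x_\ve)+o(\mu)=o(\mu)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ex}]
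Take $M=Q_{1/2}$ and $M'=\overline{Q_{1/4}}$. By Proposition \ref{p.reg}, the stable solution $u$ satisfies \eqref{hyp}. Let $p\in S$ be the point of the upper sheet with $y=0$. Since $w(0)=1$, its distance to the lower sheet is at most $2z_0+C\ve\le\ve(2L-\log\omega+C)$. Thus $V^-\ge\omega/C$ and $V^+=0$ at $p$. Proposition \ref{p.input}(c) gives $H(p)\ge\ve\omega/C-C\ve$. The claim follows because $\omega\to\infty$.
\end{proof}

\part{Appendices}
\appendix

\section{The Green function}\label{a.green}

We prove \eqref{G1} and \eqref{G2}. Since $q$ and $\kappa$ are small, there is a solution $j$ of $\Delta_\gamma j+qj=0$ on $B_9$ with $\partial_1j=\kappa j$ on $\{y_1=0\}$ and $j=1$ on $\{|y|=9\}$. It is uniformly close to $1$ and bounded in $C^2(B_8)$. The substitution $v=j\psi$ turns the Robin problem into the Neumann problem for
\[
\partial_i(a^{il}\partial_l\psi),\qquad a^{il}=j^2\sqrt{\det\gamma}\,\gamma^{il}.
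\]
On $\{y_1=0\}$ we have $a^{1l}=0$ for $l\ge2$. Reflection therefore gives Lipschitz coefficients, close to the identity, on the full ball. This also justifies the use of the Harnack inequality in \eqref{P}.

Let $\mathcal G$ be the Dirichlet Green function of the reflected operator. Then
\[
G(y,\zeta)=j(y)j(\zeta)\sqrt{\det\gamma(\zeta)}\,\bigl(\mathcal G(y,\zeta)+\mathcal G(y,\zeta^*)\bigr).
\]
The bounds $\mathcal G\le Ck(|y-\zeta|)$ and $|D\mathcal G|\le C|y-\zeta|^{1-n}$ are classical. See \cite{GW} for $n\ge3$ and \cite[Chapter III]{Miranda} for $n=2$; the case $n=1$ is elementary. They give \eqref{G1}.

For $n\ge3$, let $\mathcal E$ be the fundamental solution with pole $y$ and coefficients frozen at $y$. The difference $\mathcal G(y,\cdot)-\mathcal E$ has bounded boundary values. Its source is the divergence of a field of size $O(|\xi-y|^{2-n})$. At $\zeta$ it is therefore bounded by
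\[
C+C\int_{|\xi|<8}|\xi-\zeta|^{1-n}|\xi-y|^{2-n}\,d\xi\le C|y-\zeta|^{5/2-n}.
\]
Since $|y-\zeta^*|\ge|y-\zeta|$, this proves \eqref{G2}.

\section{The energy of the boundary test function}

\begin{lemma}\label{l.const}
For $3\le n\le9$ and $0<r<R$, the function \eqref{eta0} satisfies
\[
2c_n\int_{\{r<|\zeta|<R,\ \zeta_1>0\}}|D\eta_0|^2\le0.99\log(R/r).
\]
\end{lemma}

\begin{proof}
Put $l=n-2$ and $h=(n-3)/2$. In polar coordinates with $t=\zeta_1/|\zeta|$, the left side equals $\frac{I_n}{lJ_n}\log(R/r)$, where
\[
I_n=\frac{l^2}4\int_0^1(2-t^2)(1-t^2)^he^{-lt}\,dt,\qquad J_n=\int_0^1(1-t^2)^h\,dt .
\]
For $n\le7$ we have $I_n\le l/2$ and $J_n\ge J_7=\frac8{15}$. The ratio is then at most $\frac{15}{16}$.

For $n=8,9$, Taylor's formula gives, for $0\le x\le1$,
\[
(2-x)(1-x)^h=(1-x)^h+(1-x)^{h+1}\le2-lx+h^2x^2 .
\]
The right side is positive for all real $x$. Put $x=t^2$ and integrate over $(0,\infty)$ to obtain $I_n\le\frac{l-1}2+\frac{6h^2}{l^3}$. Thus
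\[
\frac{I_8}{6J_8}\le\frac{5/2+25/144}{15\pi/16}<0.91,\qquad\frac{I_9}{7J_9}\le\frac{3+54/343}{16/5}<0.99 .\qedhere
\]
\end{proof}

\end{document}
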